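\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tG}{\widetilde G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{deffo}[thm]{Definition}
\numberwithin{equation}{section}

\title[Localization throughout the spectrum on $\Z^2$]{Localization throughout the spectrum for non-stationary Anderson--Bernoulli models on the 2D lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove localization at all energies, and at every coupling, for Anderson--Bernoulli models on $\Z^2$ whose law differs from the i.i.d.\ law only on a thin set. The potential stays independent and two-valued, with variance bounded below; only the probabilities change, on $O(R^{1+\kappa})$ sites of the box of radius $R$. The same holds for stationary ergodic Bernoulli fields arbitrarily close to the i.i.d.\ one. The proof uses periodic two-valued potentials with a gap at any prescribed energy, together with a Wegner estimate obtained by sparse resampling, which needs neither monotonicity nor a spectral edge.
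\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
We study $H=-\Delta+V$ on $\ell^2(\Z^2)$, where $\Delta\psi(x)=\sum_{y\sim x}(\psi(y)-\psi(x))$. Hurtado \cite{Hur24}, extending Ding and Smart \cite{DS20}, proved localization near the bottom of the spectrum under three hypotheses:
\begin{enumerate}[label=(\Roman*)]
\item the $V_x$ are independent;
\item $0\le V_x\le M$ almost surely, for all $x$;
\item $\inf_x\var V_x>0$.
\end{enumerate}
The central example is the Anderson--Bernoulli model, in which every $V_x$ takes one of two values $a<b$. We call $b-a$ the coupling. In two dimensions this model is expected to be localized at every energy, however small the coupling. We show that this becomes true once the probabilities of the two values are changed on a set of dimension arbitrarily close to one.

Throughout, $|x|$ is the maximum norm, $Q_r(x)=\{y\in\Z^2:|y-x|\le r\}$, and $1_x$ is the point mass at $x$.

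\begin{deffo}
We say $H$ is localized in $I\subset\R$ if there are $c,C>0$ with the following properties. Almost surely the spectrum in $I$ is pure point, and each eigenfunction with energy in $I$ satisfies $|\psi(x)|\le C_\psi e^{-|x|^c}$. Moreover
\[
\E\Big[\sup_f|\langle 1_x,f(H)1_0\rangle|\Big]\le Ce^{-|x|^c},
\]
where $f$ ranges over Borel functions supported in $I$ with $|f|\le1$.
\end{deffo}
Taking $f(E)=e^{-itE}\chi_I(E)$ gives strong dynamical localization in expectation, for all moments of the position.

\begin{thm}\label{main}
Let $V$ satisfy (I)--(III), and let $0\le a<b\le M$ and $0<\kappa<1$. There are a set $\mathcal W\subset\Z^2$ with
\[
|\mathcal W\cap Q_R(0)|\le CR^{1+\kappa}\qquad(R\ge1)
\]
and numbers $(p_x)_{x\in\mathcal W}$ in a finite subset of $(0,1)$ such that the following holds. Replace $V_x$, for $x\in\mathcal W$, by independent variables equal to $b$ with probability $p_x$ and to $a$ otherwise. Then the new potential still satisfies (I)--(III), and the new operator is localized in all of $\R$.
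\end{thm}

In particular, at every coupling there is a Bernoulli model with variance bounded below, equal to the i.i.d.\ Bernoulli$(\frac12)$ model off $\mathcal W$, which is localized throughout its spectrum. By the usual Weyl sequence argument this spectrum is still $[a,a+8]\cup[b,b+8]$. The modification can also be made statistically homogeneous.

\begin{thm}\label{ergodic}
Let $0\le a<b$ and $p,\theta\in(0,1)$. There is a stationary ergodic field $(p_x)_{x\in\Z^2}$, with values in a finite subset of $(0,1)$ and with $\P[p_0\ne p]\le\theta$, such that for almost every realization the $\{a,b\}$-valued Bernoulli model with probabilities $p_x$ is localized in $\R$.
\end{thm}

Near any single energy, periodic probabilities are enough.

\begin{thm}\label{periodic}
For all $0\le a<b$ and $E_0\in[0,8+b]$ there are periodic probabilities $p_x\in(0,1)$ for which the $\{a,b\}$-valued Bernoulli model is localized in a neighborhood of $E_0$.
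\end{thm}

These results rest on a deterministic fact. By a \emph{pattern} we mean a periodic function $v:\Z^2\to\{a,b\}$.

\begin{thm}\label{gap}
For all $a<b$ and all $E\in\R$ there is a pattern $v$ with $E\notin\sigma(-\Delta+v)$.
\end{thm}

We do not prove the conjecture for the i.i.d.\ model itself. On $\mathcal W$ our probabilities are close to $0$ or $1$, and localization comes from confinement by noisy barriers, not from the weak localization mechanism expected in the i.i.d.\ case. The decay we obtain is stretched exponential.

\subsection{Background}
In one dimension, Bernoulli models are localized at all energies \cite{CKM87}, and so is every potential satisfying (I)--(III) \cite{GK24}. In higher dimensions Bourgain and Kenig \cite{BK05} treated the bottom of the spectrum in the continuum. The lattice analogue is due to Ding and Smart \cite{DS20} for $d=2$, Li and Zhang \cite{LZ22} for $d=3$, and Li, Liu and Zhang \cite{LLZ26} in general. Non-stationary versions are in \cite{Hur24,Hur26}.

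Much less is known away from the edges. Li \cite{Li22} proved localization for the symmetric Bernoulli model on $\Z^2$ at large coupling, outside small neighborhoods of finitely many energies. Imbrie \cite{Imb21} treated large coupling when the potential takes sufficiently many values. A recent preprint \cite{OAI26} proves pure point spectrum on $\Z^2$ at every coupling for the uniform distribution, using the density of that distribution in an essential way. We know of no earlier result covering the whole spectrum of an independent two-valued potential on $\Z^2$ satisfying (III) at weak coupling.

Confinement by sparse barriers goes back to Simon and Spencer \cite{SS89} and Kirsch, Molchanov and Pastur \cite{KMP90}. Liu, Shi and Zhang \cite{LSZ26} add Bernoulli noise to a hierarchical barrier potential in any dimension. Our barriers may use only the values $a$ and $b$, and must be random at every site.

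At weak coupling it is not obvious that such barriers exist. For a fixed period, a small potential opens at most one gap, at the center of the band \cite{EF19}. Separable potentials $v_1(x_1)+v_2(x_2)$ can have thin spectrum \cite{DFG19}, but they take at least three values when both summands are non-constant.

\subsection{Strategy and organization of the paper}
Section \ref{prelim} introduces good sites. In Section \ref{gapsec} we prove Theorem \ref{gap}. The potential is taken constant along diagonals on the even sublattice and along antidiagonals on the odd one. Such a potential is two-valued, and the variables still separate, multiplicatively. We then use one-dimensional words with exponentially thin spectrum, in the spirit of Avila \cite{Avi09}. The energies $4+a$ and $4+b$ need a different construction.

Section \ref{wegnersec} contains the Wegner estimate. As in \cite{BK05,DS20,Imb21}, resonances are removed by changing the potential where they are visible. The initial estimate of \cite{DS20,Hur24} must hold for all values of most of the variables, which is impossible inside the spectrum. We instead resample a sparse random set, one layer at a time, and show that each layer removes a definite fraction of the resonances on average.

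In Section \ref{msasec} we use this estimate twice. We first build a pattern on which no bounded number of defects creates a strong resonance at the given energy. We then run a multiscale analysis for noisy copies of that pattern. In Section \ref{locsec} we place finitely many such patterns on nested rings and deduce localization by a variant of the two-box argument \cite{vDK89}.

\section{Preliminaries}\label{prelim}
Fix $0\le a<b\le M$. All potentials take values in $[0,M]$. Outside Section \ref{gapsec}, all spectral parameters lie within distance $1$ of $[0,8+M]$. We write $H_\Lambda$ for the restriction of $H$ to $\ell^2(\Lambda)$, $\|\psi\|_\Sigma$ for the $\ell^2(\Sigma)$ norm, and $X|_\Sigma=1_\Sigma X1_\Sigma$ for a matrix $X$. We use the Combes--Thomas estimate and the expansion in generalized eigenfunctions as in \cite{Kir08}.

\begin{deffo}
We say $V$ is a $\delta$-noisy copy of the pattern $v$ on a set $\mathcal A$ if $V_x\in\{a,b\}$ and $\P[V_x\ne v_x]=\delta$ for all $x\in\mathcal A$.
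\end{deffo}

The letter $\ell$ always denotes a sufficiently large integer, and we put
\[
K=e^{\ell^{1/4}},\qquad \ve=e^{-\ell^{1/2}}.
\]
Thus $K$ dominates constants and powers of $\ell$, and $\ve$ is smaller than any fixed power of $K^{-1}$.

\begin{deffo}
A site $x$ is $\ell$-good near $E$ if, for every complex $z$ with $|z-E|\le\ve^2$ and every function $\psi$,
\begin{equation}\label{good}
|\psi(x)|\le K\max_{Q_\ell(x)}|(H-z)\psi|+\ve\max_{Q_{\ell+1}(x)}|\psi|.
\end{equation}
\end{deffo}
This property depends only on the potential in $Q_\ell(x)$. If $E\notin\sigma(H)$, then every site is $\ell$-good near $E$ for large $\ell$: apply $(H-z)^{-1}$ to $(H-z)(\psi1_{Q_\ell(x)})$ and use the Combes--Thomas estimate. If \eqref{good} holds throughout $Q_{(n-1)(\ell+1)}(x)$, iteration gives
\begin{equation}\label{iter}
|\psi(x)|\le2K\max|(H-z)\psi|+\ve^n\max|\psi|,
\end{equation}
with maxima over $Q_{n(\ell+1)}(x)$.

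The only form of unique continuation we need is the cone property (see \cite{LZ22}). A \emph{cone path} is a sequence of sites with steps in $\{e_2,2e_2,e_2\pm e_1\}$. Using the equation at $x+e_2$ and iterating, we find for every $\psi$ and $x_0$ a cone path $x_0,x_1,\dots$ such that
\begin{equation}\label{cone}
|\psi(x_0)|\le(M+10)^n\Big(|\psi(x_n)|+\max_{i<n}|(H-z)\psi(x_i+e_2)|\Big)\quad\text{for all }n.
\end{equation}

\section{Spectral gaps at every energy}\label{gapsec}
We begin with a one-dimensional lemma. Fix $q_0\ne q_1$. For a word $\alpha$ in these two letters, let $T_\alpha(\mu)$ be the transfer matrix over $\alpha$ of the recursion $u_{i+1}+u_{i-1}=(\mu\alpha_i-2)u_i$.

\begin{lem}\label{words}
Let $I\subset(0,\infty)$ be a compact interval. There are $c,C>0$ such that for every $n$ there is a random word $\alpha$ of length at most $Cn$ with
\[
\P[\,|\tr T_\alpha(\mu)|\le3\,]\le Ce^{-cn}\qquad\text{for all }\mu\in I.
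\]
\end{lem}
\begin{proof}
Fix $\mu_0\in I$ and let $g,g'$ be the two one-step matrices. The matrices $g^{-1}g'$ and $g'g^{-1}$ are non-trivial unipotents with different fixed directions. So $g,g'$ generate a Zariski dense semigroup in $SL_2(\R)$. Such a semigroup contains two hyperbolic elements with four distinct fixed points \cite[Chapter 6]{BQ16}.

Let $h_1,h_2$ be high powers of the corresponding words. There are four disjoint closed arcs $U_k,U_k'$ of the projective line such that, for $\mu$ near $\mu_0$:
\begin{itemize}
\item $h_k$ maps the complement of $U_k'$ into $U_k$, contracting angles and expanding vectors by a factor at least $2$;
\item $h_k^{-1}$ does the same with $U_k$ and $U_k'$ exchanged.
\end{itemize}

Let $B=B_1B_2$, where $B_1,B_2$ are independent products of $n$ factors chosen uniformly and independently from $\{h_1,h_2\}$. Fix a direction $e$ outside the four arcs, and let $\xi,\xi'$ be unit vectors along $B_1e$ and $B_2^{-1}e$. Then $\|B\|\ge4^n$, and the most expanded images of $B$ and $B^{-1}$ are within $C2^{-n}$ of $\xi$ and $\xi'$. The singular value decomposition of $B$ gives, for any $R\in SL_2(\R)$,
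\[
|\tr BR|\ge\|B\|\big(|\det(R\xi,\xi')|-C2^{-n}\|R\|\big).
\]

Two products that first differ at the $k$-th factor send $e$ to points at distance at least $c^k$. Hence each of the independent directions $\xi,\xi'$ falls in a given arc of length $2^{-n/4}$ with probability at most $Ce^{-cn}$. Outside an event of probability $Ce^{-cn}$ we therefore have $\|R\xi\|\ge c2^{-n/4}\|R\|$, and the angle between $R\xi$ and $\xi'$ is at least $c2^{-n/4}$. Then $|\tr BR|>3$ for large $n$.

Cover $I$ by finitely many of these neighborhoods, and concatenate independent words $B$, one for each. Given $\mu$, condition on all blocks except one whose neighborhood contains $\mu$, and use cyclicity of the trace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Write $-\Delta+v-E=q-A$, where $A$ is the adjacency operator and $q$ takes the two values $q_0=4+a-E<q_1=4+b-E$. Conjugation by $(-1)^{x_1+x_2}$ shows that $q-A$ is invertible exactly when $-q-A$ is. So we may assume $q_1>0$.

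Label the even site $(i+j,i-j)$ and the odd site $(i+j+1,i-j)$ by $(i,j)$. In these coordinates $A$ maps the even sublattice to the odd one as $S\otimes S$, where $Sf(i)=f(i)+f(i+1)$. Put $P=SS^*=S^*S$, and let $q_e,q_o$ be the restrictions of $q$ to the two sublattices. When $q_e$ is invertible, $q-A$ is invertible if and only if
\begin{equation}\label{schur}
q_o-(S\otimes S)\,q_e^{-1}(S\otimes S)^*
\end{equation}
is invertible.

\smallskip\noindent\emph{Case 1: $q_0<0$.} Take $q_e=q_1$ and $q_o=q_0$. Then \eqref{schur} is at most $q_0<0$.

\smallskip\noindent\emph{Case 2: $q_0>0$.} Take $q_e(i,j)=\alpha_i$ and $q_o(i,j)=\beta_j$, with $\alpha,\beta$ periodic words. Let $J_\alpha=\alpha^{-1/2}P\alpha^{-1/2}$. After multiplication by $\beta^{-1/2}$ on both sides, \eqref{schur} becomes
\[
1-(S\alpha^{-1}S^*)\otimes J_\beta.
\]
The operators $S\alpha^{-1}S^*$ and $J_\alpha$ have the same non-zero spectrum. So we need $1\notin\sigma(J_\alpha)\cdot\sigma(J_\beta)$. Both spectra lie in $[0,4/q_0]$, so only their parts in $I=[q_0/4,4/q_0]$ matter, and we may assume $I\neq\varnothing$. By Floquet theory, $\mu\in\sigma(J_\alpha)$ exactly when $|\tr T_\alpha(\mu)|\le2$.

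By Lemma \ref{words} and Fubini's theorem, for large $N$ there is a word $\alpha$ such that $\sigma(J_\alpha)\cap I$ consists of at most $CN$ intervals, each of length at most $Ce^{-cN}$. Choose a point $\mu_k$ in each. Apply the lemma again with $n=\lceil\sqrt N\rceil$. A union bound gives a word $\beta$ with $|\tr T_\beta(1/\mu_k)|>3$ for all $k$. The derivative of this trace is at most $e^{Cn}$ on $I$. Hence $|\tr T_\beta(1/\mu)|>2$ for all $\mu\in\sigma(J_\alpha)\cap I$, as required.

\smallskip\noindent\emph{Case 3: $q_0=0$.} Take $q_e=q_1$ and $q_o=q_11_{\mathcal I}$ for a periodic set $\mathcal I$. Up to a constant factor and conjugation by $(-1)^{i+j}$, \eqref{schur} equals $\nabla^*\nabla-q_1^21_{\mathcal I}$, where
\[
\nabla f(i,j)=f(i+1,j+1)-f(i+1,j)-f(i,j+1)+f(i,j).
\]
Let $R$ be a large integer, $k=2R+1$, $\nu=R+kR+1$, and let $m>2\nu$ be prime. Set
\[
\mathcal I=\{(i,j):j-ki\equiv0\text{ or }\nu\pmod m\}.
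\]
Distinct points of $\mathcal I$ are more than $R$ apart.

Suppose $\nabla f=0$ and $f$ vanishes on $\mathcal I$. Then $f(i,j)=f_1(i)+f_2(j)$, with $f_2(j)=-f_1(i)$ on $\mathcal I$. Thus $f_2$ has periods $m$ and $\nu$, so it is constant, and $f=0$. By Floquet theory, the compression of $\nabla^*\nabla$ to $\ell^2(\mathcal I^c)$ is therefore invertible.

The Schur complement of $\nabla^*\nabla$ onto $\ell^2(\mathcal I)$ is the quadratic form $g\mapsto\min\{\|\nabla f\|^2:f|_{\mathcal I}=g\}$. Extending $g$ by translates of $(1-3|i|/R)_+(1-3|j|/R)_+$ shows that this form is at most $CR^{-2}\|g\|^2$. For large $R$, the Schur complement of $\nabla^*\nabla-q_1^21_{\mathcal I}$ is thus at most $-q_1^2/2$, and the operator is invertible.
\end{proof}

Changing the pattern at a single site may create an eigenvalue exactly at $E$. The next lemma supplies local changes that do not. Let $v$ be a pattern with a gap at $E$, and let $G_v=(-\Delta+v-E)^{-1}$. To \emph{flip} a site is to exchange $a$ and $b$ there. Let $d$ be the diagonal matrix with entries $\pm(b-a)$ that flips all sites, and put $\Gamma=d^{-1}+G_v$.

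Call a set $\omega$ \emph{admissible} if $E$ stays outside the spectrum when $\omega$ is flipped. By the resolvent identity, this is equivalent to invertibility of $\Gamma_\omega:=\Gamma|_\omega$ on $\ell^2(\omega)$. The empty set is admissible.

\begin{lem}\label{gadget}
For every $E$ there is a pattern $v$ with a gap at $E$, a periodic function $\rho:\Z^2\to\Z_{\ge0}$, and a periodic choice of finite sets $\omega_x\subset\{y:\rho(y)<\rho(x)\}$, such that $\omega_x$ and $\omega_x\cup\{x\}$ are admissible for every $x$.
\end{lem}
\begin{proof}
Start with a pattern from Theorem \ref{gap}, and write $L=-\Delta+v-E$. Join $x\ne y$ by an edge when $G_v(x,y)\ne0$. This graph is connected, since otherwise $L$ would be block diagonal.

We first arrange that some singleton is admissible. Suppose instead that the diagonal of $\Gamma$ vanishes. If the graph were bipartite, with sign function $J$, we would have $G_v+JG_vJ=-2d^{-1}$, and hence
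\[
JLJ+L=-2Ld^{-1}JLJ.
\]
The $(x,x+2e_1)$ entry is zero on the left and non-zero on the right, which is a contradiction.

So the graph has a shortest odd cycle, and this cycle has no chords. On the cycle, $\det\Gamma$ is twice the product of the edge entries. Deleting one vertex $x$ leaves a path $\omega$ with a unique perfect matching, so $\det\Gamma_\omega\ne0$ as well. Now flip all translates of $\omega$ under a very sparse sublattice of periods. On the union of these translates, with or without $x$, the matrix $\Gamma$ is block diagonal up to an exponentially small error. So the new pattern has a gap at $E$, and $\{x\}$ is admissible for it.

Work with such a pattern and its graph. Let $\rho(x)$ be the graph distance from $x$ to $\{y:\Gamma(y,y)\ne0\}$, and choose periodically a shortest path $x=x_0,\dots,x_{\rho(x)}$ to this set. On any terminal segment of the path, $\Gamma$ is tridiagonal, with non-zero off-diagonal entries and with only the last diagonal entry non-zero. Such a matrix is invertible. Take $\omega_x=\{x_1,\dots,x_{\rho(x)}\}$.
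\end{proof}

\section{Wegner estimate}\label{wegnersec}
\subsection{Counting resonances}
Fix $E$ and $z=E+i\eta$ with $0<\eta\le\ve^2$. Let $\Lambda$ be a subset of $\Z^2$ or a discrete torus, with $|\Lambda|\le K$. Fix a non-empty \emph{core} $\cC\subset\Lambda$ that contains every $x\in\Lambda$ with $Q_{\ell+1}(x)\not\subset\Lambda$. A potential is \emph{regular} if every site of $\Lambda\setminus\cC$ is $\ell$-good near $E$. Nothing is assumed on the core. Put
\[
G=(H_\Lambda-z)^{-1},\qquad\tG=(H_\Lambda-z-i1_\cC)^{-1},\qquad\cR=G-\tG.
\]
These matrices are symmetric, and the columns of $\cR$ solve $(H-z)\psi=0$ off the core.

\begin{lem}\label{tilde}
For a regular potential, $\|\tG\|\le K^4$. Moreover $|\tG(x,y)|\le\ve K^4$ whenever $Q_\ell(x)$ is disjoint from $\cC\cup\{y\}$.
\end{lem}
\begin{proof}
Let $\psi=\tG f$. Taking the imaginary part of $\langle\psi,f\rangle$ gives $\|\psi\|_\cC^2\le\|f\|\|\psi\|$. Off the core, \eqref{good} gives $|\psi(x)|\le K(\|f\|+\|\psi\|_\cC)+\ve\|\psi\|$. Hence $\|\psi\|\le4K^{3/2}(\|f\|+\|\psi\|_\cC)$, and the first bound follows. The second is \eqref{good} applied to $\tG1_y$.
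\end{proof}

A \emph{system of layers} consists of subsets $\Sigma_1,\dots,\Sigma_T$ and $F_1,\dots,F_{T+1}$ of $\Lambda$, with the convention $\Sigma_{T+1}=F_{T+1}$, such that for $k\le T$:
\begin{enumerate}[label=(L\arabic*)]
\item $\Sigma_k$ and $F_k$ are at distance more than $\ell$ from $\cC$;
\item every edge between $F_k$ and its complement has both ends in $\Sigma_k$;
\item $Q_{\ell+1}(x)\subset F_k$ for all $x\in\Sigma_{k+1}$.
\end{enumerate}
Let $N_k(V,t)$ be the number of singular values of $\cR|_{\Sigma_k}$ that exceed $t$.

\begin{lem}\label{shift}
If $V$ is regular, then $N_{k+1}(V,K^{-50})\le N_k(V,K^{50})$.
\end{lem}
\begin{proof}
Let $\psi$ be in the range of $\cR$. By (L1), $\psi1_{F_k}=\tG[H,1_{F_k}]\psi$, so by (L2), $\|\psi\|_{F_k}\le4K^4\|\psi\|_{\Sigma_k}$. By (L3) and \eqref{good}, $\|\psi\|_{\Sigma_{k+1}}\le K^5\ve\|\psi\|_{\Sigma_k}$. Thus $1_{\Sigma_{k+1}}\cR=Y1_{\Sigma_k}\cR$ for a matrix $Y$ with $\|Y\|\le K^5\ve$. By symmetry, $\cR|_{\Sigma_{k+1}}=Y\,\cR|_{\Sigma_k}Y^\top$, and the lemma follows.
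\end{proof}

\subsection{Sparse resampling}
Put $s=1/(100\ell^2)$ and let $0<\delta\le\frac12$.

\begin{deffo}
Random potentials $V^0,\dots,V^T$ form a resampling chain if, conditionally on the past, $V^k$ arises from $V^{k-1}$ as follows.
\begin{enumerate}[label=(\Alph*)]
\item A set $U\subset\Sigma_k$ is chosen, containing each site independently with probability $s$. We call $x$ isolated if $U\cap Q_{3\ell}(x)=\{x\}$.
\item We have $V^k-V^{k-1}=\sum_{x\in U}W_x$, with $W_x$ supported in $\Sigma_k\cap Q_{\ell/4}(x)$.
\item Given $U$, the values of $V^k$ at the isolated points are independent of each other and of the rest of $V^k$. Each lies in $\{a,b\}$ and takes both values with probability at least $\delta$.
\end{enumerate}
We also require the following whenever $V^{k-1}$ is regular. There are linear functionals $u_x$, $x\in\Sigma_k$, determined by $V^{k-1}$, with $u_x$ supported in $\Sigma_k\cap Q_{\ell/4}(x)$, such that
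\begin{gather}
K^{-1}\|\phi\|_{\Sigma_k}\le\max_x|u_x(\phi)|\le K\|\phi\|_{\Sigma_k},\label{obs1}\\
|u_x(\psi+\tG^{k-1}W_x\psi)|\le K^5|\psi(x)|+K^{-40}\|\psi\|_{\Sigma_k}\label{obs2}
\end{gather}
for all $\phi,\psi$ and all isolated $x$. Superscripts on resolvents indicate the potential.
\end{deffo}
The basic example is $W_x$ supported at $x$ and $u_x(\phi)=\phi(x)$. Then \eqref{obs1} is clear and \eqref{obs2} follows from Lemma \ref{tilde}.

\begin{prop}\label{wegner}
For a resampling chain,
\[
\P\big[V^0,\dots,V^T\text{ are regular and }\|G^T|_{F_{T+1}}\|>K^5\big]\le|\Lambda|\exp\Big(-\frac{\delta T}{400\ell^2}\Big).
\]
\end{prop}
\begin{proof}
Let $Z_k=N_{k+1}(V^k,K^{-50})$ if $V^0,\dots,V^k$ are regular, and $Z_k=0$ otherwise. Then $Z_0\le|\Lambda|$, and Lemma \ref{tilde} shows that $Z_T\ge1$ on the event in question. It suffices to show that the conditional expectation of $Z_k$ given the past is at most $(1-s\delta/4)Z_{k-1}$.

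Condition on the past, assume it is regular, and relabel $V^{k-1}$ as $V^0$. Write $\Sigma=\Sigma_k$. For the rest of the proof, norms of vectors are taken on $\Sigma$.

Let $\mathcal X$ be the span of the left singular vectors of $\cR^0|_\Sigma$ with singular value above $K^{-50}$. Let $\pi$ be the orthogonal projection onto $\mathcal X$, and put $j=\dim\mathcal X=Z_{k-1}$. Fix a basis $\xi_1,\dots,\xi_j$ of $\mathcal X$, and choose a $j$-element set $B\subset\Sigma$ maximizing $|\det(u_x(\xi_i))_{x\in B,\,i\le j}|$. By Cramer's rule and \eqref{obs1},
\begin{equation}\label{base}
\|\xi\|\le K^2\max_{x\in B}|u_x(\xi)|\qquad(\xi\in\mathcal X).
\end{equation}
The set $B$ is determined by the past.

\begin{claim}\label{rank}
Let $V^1,V^2$ be regular outcomes of the round, with the same $U$, that differ exactly on a set $D\subset B$ of isolated points. Put $j_i=N_k(V^i,K^{50})$. Then $j_1,j_2\le j$ and $j_1+j_2\le2j-|D|$.
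\end{claim}

By Lemma \ref{tilde}, $G^i|_\Sigma$ has at least $j_i$ singular values above $K^{49}$. So there is a $j_i$-dimensional space $\mathcal Y_i$ of functions $\psi=G^if$, with $f$ supported in $\Sigma$ and $\|f\|\le K^{-49}\|\psi\|$. For such $\psi$, put $W=V^i-V^0$ and $h=f-W\psi$. Then $\psi=G^0h$, and we define
\[
\phi:=\cR^0h=\psi+\tG^0W\psi-\tG^0f.
\]

The function $h$ is supported in $\Sigma$ and $\|h\|\le K\|\psi\|$. Hence $\|\phi-\pi\phi\|\le K^{-49}\|\psi\|$. The resolvent identity gives $\psi=(1-\tG^iW)(\phi+\tG^0f)$, and therefore
\begin{equation}\label{inj}
\|\psi\|\le K^6\|\pi\phi\|.
\end{equation}
In particular $j_i\le j$.

If $x$ is isolated, the other $W_y$ are supported at distance more than $\ell$ from the support of $u_x$. So Lemma \ref{tilde} and \eqref{obs2} give
\[
|u_x(\pi\phi)|\le K^5|\psi(x)|+2K^{-40}\|\psi\|.
\]
Let $\mathcal Y_i'\subset\mathcal Y_i$ be the subspace on which $u_x(\pi\phi)=0$ for all $x\in B\setminus D$. Its dimension is at least $j_i-j+|D|$. The last display, \eqref{base} and \eqref{inj} show that
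\begin{equation}\label{seen}
\|\psi\|\le K^{14}\|\psi\|_D\qquad(\psi\in\mathcal Y_i').
\end{equation}
Thus $\mathcal Y_i'$ embeds in $\ell^2(D)$ by restriction.

Suppose $\dim\mathcal Y_1'+\dim\mathcal Y_2'>|D|$. Then there are non-zero $\psi^i\in\mathcal Y_i'$ with $\psi^2=\operatorname{sgn}(V^1-V^2)\overline{\psi^1}$ on $D$. Green's identity and \eqref{seen} give
\begin{align*}
(b-a)\|\psi^1\|_D\|\psi^2\|_D&=\sum_x(V^1_x-V^2_x)\psi^1(x)\psi^2(x)\\
&=\sum_x\big(f^1\psi^2-\psi^1f^2\big)(x)\le2K^{-21}\|\psi^1\|_D\|\psi^2\|_D,
\end{align*}
which is impossible. So $\dim\mathcal Y_1'+\dim\mathcal Y_2'\le|D|$, and the claim follows.

Each site is isolated with probability at least $s/2$. Hence the set $B^*$ of isolated points in $B$ has expected size at least $sj/2$. Condition on $U$ and on $V^k$ off $B^*$, and draw two independent completions. They differ on a set $D$ of expected size at least $\delta|B^*|$.

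By Lemma \ref{shift} and the claim, the two resulting values of $Z_k$ add up to at most $2j-|D|$. This remains true if a completion is irregular, since that completion contributes $0$ and $|D|\le j$. Taking expectations gives the bound $(1-s\delta/4)j$.
\end{proof}

To apply this to an independent potential $V$, take an independent copy $V'$, and an independent set $U\subset\Z^2$ containing each site independently with probability $s$. Call $x$ \emph{robust} if it is $\ell$-good near $E$ for every potential obtained by replacing $V$ with $V'$ on a subset of $U$. This property depends only on the data in $Q_\ell(x)$. Since $\E\,2^{|U\cap Q_\ell(x)|}\le2$,
\begin{equation}\label{robust}
\P[x\text{ is not robust}]\le2\,\P[x\text{ is not $\ell$-good near }E].
\end{equation}

\begin{cor}\label{sitewegner}
Let $V$ be independent, and a $\delta$-noisy copy of a pattern on $\Lambda\setminus\cC$, with $\ell^{-3}\le\delta\le\frac12$. Let $F=\{x\in\Lambda:\dist(x,\cC)>\ell^9\}$. Then
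\[
\P\big[\text{all sites of }\Lambda\setminus\cC\text{ are robust and }\|G|_F\|>K^5\big]\le|\Lambda|e^{-\ell^2/400}.
\]
\end{cor}
\begin{proof}
Take $T=\ell^7$. Let $F_k$ be the set where $\dist(\cdot,\cC)>2k\ell$, and let $\Sigma_k$ be the set where this distance equals $2k\ell$ or $2k\ell+1$. These form a system of layers, and $F\subset F_{T+1}$.

Let $V^k$ equal $V'$ on $U\cap(\Sigma_{k+1}\cup\dots\cup\Sigma_T)$ and $V$ elsewhere. Since $V$ and $V'$ have the same law, the potentials $V^0,\dots,V^{k-1}$ are independent of $U\cap\Sigma_k$ and of the values of $V$ on that set. So this is a resampling chain of the basic type, with $V^T=V$. Robustness makes every $V^k$ regular, and Proposition \ref{wegner} applies.
\end{proof}

\section{Multiscale analysis}\label{msasec}
In this section $L=\ell^{50}$, $z=E+ie^{-L}$, and $G=(H_\Lambda-z)^{-1}$. We start with the deterministic step.

\begin{lem}\label{det}
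Let $\Lambda\supset Q_{2L}(x)$ and suppose that:
\begin{enumerate}[label=(\Alph*)]
\item outside a union of at most $\ell$ boxes of radius $2\ell$, all sites of $Q_L(x)$ are $\ell$-good near $E$;
\item $\|G|_F\|\le K^5$ for a set $F$ that every cone path starting in $Q_L(x)$ meets within $\ell^{11}$ steps.
\end{enumerate}
Then $x$ is $L$-good near every $E'$ with $|E'-E|\le e^{-2\sqrt L}$.
\end{lem}
\begin{proof}
Apply \eqref{cone} to $G1_y$, first for $y\in F$ and then, using the symmetry of $G$, for $y\in Q_L(x)$. This shows that the entries of $G|_{Q_L(x)}$ are at most $e^{\ell^{12}}$.

Let $|z'-E|\le2e^{-2\sqrt L}$. Given $\psi$, put
\[
\mu=\max_{Q_{L+1}(x)}|\psi|,\qquad\Phi=\max_{Q_L(x)}|(H-z')\psi|+3e^{-2\sqrt L}\mu.
\]
Then $|(H-z)\psi|\le\Phi$ on $Q_L(x)$. By (A) there is an integer $r\in[L/4,3L/4]$ such that all $y$ with $\big||y-x|-r\big|\le L/\ell^3$ are good. By \eqref{iter}, $|\psi(y)|\le2K\Phi+\ve^{\ell^{40}}\mu$ whenever $|y-x|\in\{r,r+1\}$. Applying $G$ to $(H-z)(\psi1_{Q_r(x)})$ gives
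\[
|\psi(x)|\le CL^2e^{\ell^{12}}\big(K\Phi+\ve^{\ell^{40}}\mu\big).
\]
Since $L^{1/4}=\ell^{12.5}$ and $\sqrt L=\ell^{25}$, this implies \eqref{good} at scale $L$ for $z'$.
\end{proof}

The initial scale estimate comes from a pattern that tolerates any bounded number of defects.

\begin{prop}\label{initial}
For every $E$ and all large $\ell$ there is a pattern $v$ with the following property. If an $\{a,b\}$-valued potential differs from $v$ at no more than $101$ sites of $Q_L(x)$, then $x$ is $L$-good near every $E'$ with $|E'-E|\le e^{-2\sqrt L}$.
\end{prop}
\begin{proof}
Let $v_0$, $\rho$, $\omega_x$ and $\Gamma$ be as in Lemma \ref{gadget}. Let $X$ be the smallest set that contains the two rows $x_2\in\{0,1\}$ and contains $\omega_x$ whenever it contains $x$. Since $\rho$ is bounded and decreases in passing from $x$ to $\omega_x$, the set $X$ lies in a horizontal strip whose width does not depend on $\ell$.

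Choose $h\in[4\ell,5\ell]$ to be a multiple of the periods. Let $\Lambda$ be a torus whose side is a multiple of $h$ in $[5L,6L]$. We call the sets $X_n=X+nhe_2$ \emph{bands}.

Modify $v_0$ at random, independently on each band. Choose each site of the band independently with probability $s$. For every isolated chosen site $x$, flip $\omega_x$, and with probability $\frac12$ also flip $x$. Ignore the other chosen sites. Call the result $v$.

A box of radius $\ell$ meets at most one of the flipped sets. These sets are admissible, and there are finitely many of them up to periods. So every site is $\ell$-good near $E$, whichever bands have been modified.

Now fix a set $S\subset\Lambda$ with $1\le|S|\le101$, and values in $\{a,b\}$ on $S$. Impose these values on $S$ in all potentials below. Let $\cC$ be the $\ell$-neighborhood of $S$. All these potentials are regular.

Let $\mathcal N$ be the set of indices $n$ for which the row $x_2=nh$ is within distance $h$ of $S$. Take $T=\ell^7$. Let $\Sigma_k$ be the union of the bands $X_n$ with $\dist(n,\mathcal N)=k$. Let $F_k$ be the union of the strips $nh<x_2\le(n+1)h$ for which both $n$ and $n+1$ are at distance at least $k$ from $\mathcal N$. This is a system of layers. Let $V^k$ be the potential in which the bands in $\Sigma_{k+1},\dots,\Sigma_T$ are unmodified and all other bands are modified.

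\begin{claim}
The potentials $V^0,\dots,V^T$ form a resampling chain with $\delta=\frac12$.
\end{claim}
Only the functionals need discussion. With $\omega=\omega_x$, put
\[
u_x(\phi)=\phi(x)-\Gamma_{x\omega}\Gamma_\omega^{-1}\phi|_\omega.
\]
These functionals are triangular with respect to $\rho$, which is bounded, so \eqref{obs1} holds.

For $x\in\Sigma_k$, the box $Q_{2\ell}(x)$ misses the core, and $V^{k-1}=v_0$ on it. Applying \eqref{good} to the difference of their columns shows that the entries of $\tG^{k-1}$ and $G_{v_0}$ on $\omega\cup\{x\}$ differ by at most $\ve K^6$. So it suffices to check \eqref{obs2} with $G_{v_0}$ in place of $\tG^{k-1}$.

Put $\theta=W_x\psi$ and $\phi=\psi+G_{v_0}\theta$. Since $\psi=d^{-1}\theta$ on $\omega$, we have $\phi|_\omega=\Gamma_\omega\theta|_\omega+\Gamma_{\omega x}\theta(x)$. Hence
\[
u_x(\phi)=\psi(x)+\big(G_{v_0}(x,x)-\Gamma_{x\omega}\Gamma_\omega^{-1}\Gamma_{\omega x}\big)\theta(x).
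\]
This is at most $C|\psi(x)|$ in modulus, which proves the claim.

By Proposition \ref{wegner}, $\|G^T|_{F_{T+1}}\|\le K^5$ outside an event of probability $|\Lambda|e^{-\ell^5/800}$. The number of choices of $S$ and of its values is polynomial in $\ell$. So some realization of $v$ works for all of them, and we extend it periodically to $\Z^2$.

The complement of $F_{T+1}$ occupies at most $\ell^9$ rows, so both hypotheses of Lemma \ref{det} hold at every $x$. Since $L$-goodness depends only on the potential in $Q_L(x)$, the proposition follows.
\end{proof}

\begin{thm}\label{msa}
For every $E_0\in[0,8+M]$ there are a pattern $v$, an open interval $I\ni E_0$, and scales $\ell_k$ with $\ell_{k+1}=\ell_k^{50}$, such that the following holds with $\delta=\ell_0^{-3}$. If $V$ is independent and is a $\delta$-noisy copy of a translate of $v$ on $Q_{\ell_k}(x)$, where $k\ge1$, then
\[
\P[x\text{ is not $\ell_k$-good near }E]\le\exp(-\ell_k^{1/50})\qquad\text{for all }E\in I.
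\]
\end{thm}
\begin{proof}
We may assume $V$ is a noisy copy of $v$ on the whole plane. Take $v$ and a large scale $\ell_0=L$ from Proposition \ref{initial} at the energy $E_0$, and let $I=\{E:|E-E_0|<e^{-2\sqrt{\ell_0}}\}$. Fix $E\in I$, and let $\beta_k$ be the supremum over $x$ of the probability in the statement. A site can fail to be $\ell_0$-good only if its box contains at least $102$ defects, so
\[
\beta_0\le(9\ell_0^2\delta)^{102}\le\ell_0^{-101}.
\]

Suppose $\beta_k\le\ell^{-101}$ with $\ell=\ell_k$, and let $\Lambda=Q_{2L}(x)$. By \eqref{robust} and independence, the probability that $\Lambda$ contains $\ell$ non-robust sites with disjoint $\ell$-boxes is at most $(2\beta_k|\Lambda|)^\ell\le(50/\ell)^\ell$. Otherwise all non-robust sites of $\Lambda$ lie in at most $\ell$ boxes of radius $2\ell$ centered in $\Lambda$.

For each of the at most $|\Lambda|^\ell$ choices of such boxes, let $\cC$ be their union (within $\Lambda$) together with the sites $y$ for which $Q_{\ell+1}(y)\not\subset\Lambda$. Apply Corollary \ref{sitewegner} to this core. A cone path spends at most $3\ell^9$ steps within distance $\ell^9$ of each box, so hypothesis (B) of Lemma \ref{det} holds for the set $F$ of the corollary. Therefore
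\[
\beta_{k+1}\le(50/\ell)^\ell+|\Lambda|^{\ell+1}e^{-\ell^2/400}\le e^{-\ell}=e^{-L^{1/50}}\le L^{-101},
\]
which closes the induction.
\end{proof}

\section{Localization}\label{locsec}
Fix $0<\kappa<1$. By \emph{nested rings} we mean sets
\[
\mathcal A_n=\{x:r_n<|x-c_n|\le r_n+r_n^\kappa\}
\]
such that the holes $Q_{r_n}(c_n)$ exhaust $\Z^2$, each ring lies in the hole of the next, and $2r_n\le r_{n+1}\le r_n^A$ for some constant $A$.

\begin{thm}\label{rings}
Let $v,\delta,I$ be as in Theorem \ref{msa}. Suppose $V$ satisfies (I) and (II), and is a $\delta$-noisy copy of a translate of $v$ on each of a sequence of nested rings. Then $H$ is localized in every compact interval $I'\subset I$.
\end{thm}

Nothing is known about the resolvent between the rings. The proof therefore compares the two sides of a ring using only the resolvent on the ring itself.

\begin{proof}
Fix a large $n$, and write $R=r_n$ and $w=R^\kappa$. Let $n'\ge n+2$ be the first index with $r_{n'}^\kappa\ge R^4$; we call $\mathcal A_{n'}$ the far ring. Let $\ell$ be the largest scale $\ell_k$ with $\ell^{10}\le w$. Then $\ell\ge R^c$ and $r_{n'}\le\ell^C$, so all the volumes below are polynomial in $\ell$.

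Use the radial coordinate $t(x)=(|x-c_n|-R)/w$. Let $\Omega_n$ be the part of the hole of the far ring where $t>1$.

\begin{claim}\label{twobox}
Outside an event of probability at most $\exp(-\ell^{1/50}/2)$, the following holds. If $E\in I'$, $H\psi=E\psi$ and $|\psi(x)|\le1+|x|^2$ for all $x$, then $|\psi|\le e^{-\ell/2}$ on at least one of the sets $Q_R(c_n)$ and $\Omega_n$.
\end{claim}

Let $\Lambda_1=\{t\le0.4\}$. Let $\Lambda_2$ be the part of $\{t\ge0.6\}$ lying in the far ring or its hole. Put $Z_1=\{0.1\le t\le0.3\}$ and $Z_2=\{0.7\le t\le0.9\}$. We impose three events.
\begin{enumerate}[label=(E\arabic*)]
\item For every $E\in I'$, consider the sites whose $\ell$-box lies in $\mathcal A_n$ or $\mathcal A_{n'}$ and at which \eqref{good} fails for $z=E$. These sites are covered by $\ell$ boxes of radius $2\ell$.
\item For each eigenvalue $E_2\in I$ of $H_{\Lambda_2}$, all sites with $0.05\le t\le0.5$ are $\ell$-good near $E_2$, and
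\[
\|(H_{\Lambda_1}-E_2-i\eta)^{-1}|_{Z_1}\|\le K^5
\]
for every power of two $\eta\in[e^{-R^2},\ve^2]$.
\item The same holds with the indices $1,2$ exchanged, and with the sites satisfying $0.5\le t\le0.95$.
\end{enumerate}

For (E1), use an $\ve^2$-net in $I'$. By Theorem \ref{msa}, at each net point the probability of $\ell$ bad sites with disjoint boxes is at most $e^{-\ell}$. For (E2), condition on the potential in $\Lambda_2$. Then use Theorem \ref{msa}, \eqref{robust}, and Corollary \ref{sitewegner} with the core $\Lambda_1\setminus\{0.05\le t\le0.35\}$. There are polynomially many pairs $(E_2,\eta)$. The event (E3) is treated in the same way. A union bound gives the stated probability.

Assume these events hold, and suppose $|\psi|>e^{-\ell/2}$ somewhere in each of the two sets.

\smallskip\noindent\emph{Step 1: both sides are resonant.}
By (E1) and \eqref{iter}, each of the zones $0.1\le t\le0.2$ and $0.8\le t\le0.9$ contains a square contour at which cutting off $\psi$ creates an error of norm at most $e^{-\ell^6}$. Likewise the far ring contains a square contour at which the error $f'$ has norm at most $e^{-R^3}$.

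The resulting approximate eigenfunctions of $H_{\Lambda_1}$ and $H_{\Lambda_2}$ have norm at least $e^{-\ell/2}$. So the eigenvalue $E_i$ of $H_{\Lambda_i}$ nearest to $E$ satisfies $\eta_i:=|E-E_i|\le e^{-\ell^2}$. In particular $E_i\in I$.

By (E2) and (E3), inequality \eqref{good} now holds with $z=E$ at all sites with $0.05\le t\le0.95$. Let $m$ be the maximum of $|\psi|$ on $\{0.1\le t\le0.9\}$. Then \eqref{iter} gives $|\psi|\le e^{-\ell}m$ on $\{0.2\le t\le0.8\}$. Following a cone path from $Q_R(c_n)$ into the ring, we get from \eqref{cone} that $m\ge e^{-CR}$.

\smallskip\noindent\emph{Step 2: an upper bound for $m$.}
Let $\psi_1=\psi1_{t\le0.25}$. Let $\psi_2$ be the restriction of $\psi$ to the sites with $t>0.75$ inside the far contour. Then $e^{-\ell/2}\le\|\psi_i\|\le K$, and
\[
(H_{\Lambda_i}-E)\psi_i=f_i+f_i',\qquad f_1'=0,\quad f_2'=f',
\]
where $f_i$ is supported in $Z_i$ and $\|f_i\|_{\ell^1}\le CRe^{-\ell}m$.

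Let $\eta$ be the least power of two that is at least $\max(\eta_1,\eta_2,e^{-R^2})$. Put $z_1=E_2+i\eta$, $z_2=E_1+i\eta$ and $G_i=(H_{\Lambda_i}-z_i)^{-1}$. Then $|E-z_i|\le2\eta$. By (E2) and (E3),
\begin{equation}\label{ward}
\|G_i1_y\|^2=\eta^{-1}\operatorname{Im}G_i(y,y)\le K^5/\eta\qquad(y\in Z_i).
\end{equation}
The maximum $m$ is attained by one of the $\psi_i$ at a point of $Z_i$. Evaluating $\psi_i=G_i\big(f_i+f_i'+(E-z_i)\psi_i\big)$ at that point gives
\[
m\le K^6e^{-\ell}m+\sqrt{K^5/\eta}\,\big(e^{-R^3}+2\eta K\big).
\]
Hence $m\le K^4\sqrt\eta$.

\smallskip\noindent\emph{Step 3: contradiction.}
Since $m\ge e^{-CR}$, Step 2 shows that $\eta$ is much larger than $e^{-R^2}$. So $\eta_i>\eta/2$ for some $i$. For this $i$, every eigenvalue $\lambda$ of $H_{\Lambda_i}$ satisfies $|\lambda-z_i|\le5|\lambda-E|$. By the spectral theorem and \eqref{ward},
\[
\|\psi_i\|\le5\|G_i(f_i+f_i')\|\le K^4e^{-\ell}\frac m{\sqrt\eta}+\frac{5e^{-R^3}}\eta\le K^8e^{-\ell}+e^{-R^2}<e^{-\ell/2}.
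\]
This contradicts the lower bound on $\|\psi_i\|$ and proves the claim.

\smallskip
Because $n'\ge n+2$, every sufficiently distant site $x$ lies in some $\Omega_n$, and then $\ell\ge|x|^c$. By the Borel--Cantelli lemma, almost surely the conclusion of Claim \ref{twobox} holds for all large $n$.

For spectrally almost every $E\in I'$ there is a non-zero solution with $|\psi(x)|\le1+|x|^2$. Such a solution exceeds $e^{-\ell/2}$ somewhere in $Q_{r_n}(c_n)$ once $n$ is large. The claim then gives $|\psi(x)|\le e^{-|x|^c}$ for large $|x|$. So the spectrum in $I'$ is pure point, and its eigenfunctions have the stated decay.

Finally, let $(\psi_j)$ be an orthonormal eigenbasis for the spectrum in $I'$, and put $\gamma_j=\|(1+|\cdot|^2)^{-1}\psi_j\|$. Then $\sum_j\gamma_j^2\le\sum_x(1+|x|^2)^{-2}<\infty$, and the claim applies to each $\psi_j/\gamma_j$. For $x\in\Omega_n$ with $n$ large, we obtain
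\[
\sum_j|\psi_j(0)\psi_j(x)|\le C(1+|x|^2)e^{-\ell/2}
\]
outside the exceptional event of the claim. On that event the sum is at most $1$. The sum dominates $\sup_f|\langle1_x,f(H)1_0\rangle|$, so taking expectations completes the proof.
\end{proof}

Theorem \ref{periodic} is the case in which $V$ is a noisy copy of $v$ on the whole plane; take $M=b$ and any nested rings.

For the remaining theorems, use Theorem \ref{msa} and compactness to cover $[0,8+M]$ by compact intervals $I_j'\subset I_j$, $1\le j\le J$, with associated patterns $v_j$ and noise levels $\delta_j$. Localization in every $I_j'$ implies localization in $\R$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal W$ be the union of the rings with $c_n=0$ and $r_n=4^n$, $n\ge1$. Then $|\mathcal W\cap Q_R(0)|\le CR^{1+\kappa}$. On the $n$-th ring use a $\delta_j$-noisy copy of $v_j$, where $j\equiv n\pmod J$. The new variances are at least $\min_j\delta_j(1-\delta_j)(b-a)^2>0$. For each $j$, apply Theorem \ref{rings} to the rings with $n\equiv j\pmod J$.
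\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic}]
Take $M=b$ and $\kappa=\frac12$. Let $P_n=2^{n^2}P_0$, where $P_0$ is a large multiple of the periods of all the $v_j$. Choose nested partitions of $\Z^2$ into square cells of side $P_n$, $n\ge1$, with uniformly random offsets. This is an odometer, so it is stationary and ergodic.

In each cell of level $n$ place a ring, centered in the cell up to rounding, with $r_n=\lfloor P_n/2-2\sqrt{P_n}\rfloor$. Assign to this ring the probabilities of a $\delta_j$-noisy copy of $v_j$, anchored at a corner of the cell, where $j\equiv n\pmod J$.

A given site lies in some ring with probability at most $C\sum_nP_n^{-1/2}$, which is at most $\theta$ for large $P_0$. Almost surely it lies in only finitely many rings. Let the ring of highest level determine $p_x$, and put $p_x=p$ if there is none.

Consider the cell of level $n$ that contains the origin. The probability that it fails to lie in a hole of level $k$ for some $k>n$ is at most
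\[
C\sum_{k>n}\frac{\sqrt{P_k}+P_n}{P_k},
\]
which is summable in $n$. So, almost surely, for all large $n$ the rings of these cells are nested and are not overwritten, and their holes exhaust the plane. Theorem \ref{rings} now applies to each residue class modulo $J$.
\end{proof}

\end{document}
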